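\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\ba}{\mathfrak{a}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sC}{\mathscr{C}}

\begin{document}

\title{A short proof of the sum formula for big test ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schwede proved that the big test ideal of an algebra of $p^{-e}$-linear maps on a reduced $F$-finite ring is a finite sum of test ideals of principal subalgebras. For a normal domain this gives $\tau_b(R) = \sum_\Delta \tau_b(R;\Delta)$, summed over boundaries with $K_R+\Delta$ $\bQ$-Cartier. We prove his theorem from the definitions in about a page, including the existence of all the test ideals involved. The tools are dual bases, the determinant trick and prime avoidance.
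\end{abstract}
\maketitle

\section{Introduction}

On a normal variety $X$ in characteristic zero, the classical multiplier ideal depends on the choice of a boundary $\Delta$ making $K_X+\Delta$ $\bQ$-Cartier. De Fernex and Hacon \cite{DH} gave a definition with no such choice, and showed that their ideal is the largest of those arising from boundaries. In characteristic $p>0$ the big test ideal has never required a boundary, and the corresponding problem is to recover it from the test ideals of boundaries. Blickle \cite{Bli} did this for toric varieties, and Schwede \cite{Sch11} did it in general.

\medskip
\noindent{\bf Corollary \ref{CorBoundaries}} (Schwede){\bf .} {\it
Let $X=\Spec R$ with $R$ an $F$-finite normal domain, let $\ba\neq 0$ be an ideal, and let $t>0$. Then $\tau_b(R;\ba^t)$ is the sum of the ideals $\tau_b(R;\Delta,\ba^t)$, taken over all $\Delta\geq 0$ for which $K_X+\Delta$ is $\bQ$-Cartier of index prime to $p$.}
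\medskip

This is a consequence of his main theorem \cite[Theorem 5.1]{Sch11}, which concerns algebras of $p^{-e}$-linear maps on reduced rings. We give a short proof of that theorem in its full generality; see Theorem \ref{ThmMain}.

The original proof first constructs the test ideal of an algebra. It then passes to a finitely generated subalgebra, finds a test element common to all products of the generators, and expands the test ideal in these products. The test elements come from the regular locus: one needs that it is open, that regular rings are strongly $F$-regular, and that on a regular ring a composite of generating maps again generates. Recently Ajit \cite{Aji} proved the stronger result that one summand suffices. His proof uses the same theory of test elements, together with interpolation, a convexity property of $F$-pure boundaries, and normalization. He also records that the sum formula appears, for algebras acting on an ideal, in \cite[Chapter 5, Theorem 8.31]{SS26}. We have not seen that text, so our comparisons are with \cite{Sch11} and \cite{Aji}.

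Our argument starts from the sum instead of from the algebra. Write $\tau(\phi)$ for the test ideal of a single map $\phi$. To identify $\sum_\phi\tau(\phi)$ as the test ideal of the algebra, it is enough to check that each map $\psi$ in the algebra preserves it. The check is
\[
\psi(\tau(\phi)) \;=\; \sum_{n\geq 0}\psi\phi^n(cR) \;\subseteq\; \sum_{n\geq 0}\tau(\psi\phi^n),
\]
where $c$ is a non-zerodivisor lying in $\tau(\phi)$ and in every $\tau(\psi\phi^n)$. Only two maps are involved. No finitely generated subalgebra has to be found, and the existence of the test ideal of the algebra comes out as a conclusion. To produce $c$, we replace the regular locus and its $F$-singularity theory with the inclusion
\[
bI\subseteq \phi(I)^2 \qquad\text{for all ideals } I,
\]
which is linear algebra over the total ring of fractions. For a compatible ideal $J$ it reads $bJ\subseteq J^2$, and the determinant trick applies.

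Several ideas are borrowed. The use of one test element for all products of given maps, and of the relation $c\in\phi(cR)$ to obtain it, is Schwede's \cite[Proposition 5.6]{Sch11}. The device that lowers the exponent of a test element goes back to Hochster and Huneke \cite[Section 6]{HH}. The inclusion above is an approximate form of the description of Frobenius roots on regular rings in \cite{BMS}. Improving a map by composing it with a better one is a technique of \cite[Theorem 4.3]{SS10}, also used in \cite{Aji}.

In the last section we show that a few more lines give Ajit's theorem for subalgebras of the full algebra of maps on a domain.

\section{Preliminaries and notation}

Throughout, $R$ is a reduced Noetherian ring of characteristic $p>0$ that is $F$-finite, and $R^\circ$ is its set of non-zerodivisors. We call an ideal \emph{dense} if it meets $R^\circ$.

A \emph{map of degree $e$} is an element of $\sC(R)_e=\Hom_R(F^e_*R,R)$. We regard it as an additive map $\phi:R\to R$ satisfying
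\[
r\,\phi(x)=\phi(r^{p^e}x)\qquad\text{for all } r,x\in R.
\]
In particular $\phi$ takes ideals to ideals. Composition makes $\sC(R)=\bigoplus_{e\geq0}\sC(R)_e$ a graded ring with $\sC(R)_0=R$. Thus $\phi a$ denotes the map $x\mapsto\phi(ax)$, and the $F^e_*R$-module structure on $\sC(R)_e$ is its right $R$-module structure. An ideal $J$ is \emph{$\phi$-compatible} if $\phi(J)\subseteq J$.

A map $\phi$ of positive degree is \emph{non-degenerate} if its localization at each minimal prime is non-zero, or equivalently if $\phi(R)$ is dense. Since $d\,\phi(R)\subseteq\phi(dR)$, such a map takes dense ideals to dense ideals. Hence products of non-degenerate maps are non-degenerate, and so is $\phi a$ for $a\in R^\circ$.

\section{Triples and their test ideals}

The definitions in this section are those of \cite[Sections 3 and 4]{Sch11}. None of the results of that paper will be used.

\begin{definition}
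A \emph{triple} $(R,\sT,\ba^t)$ consists of a graded subalgebra $\sT\subseteq\sC(R)$ with $\sT_0=R$, an ideal $\ba$, and a real number $t>0$. We abbreviate $\ba_e=\ba^{\lceil t(p^e-1)\rceil}$. The triple is \emph{non-degenerately generated} if $\ba$ is dense and every non-zero $\sT_e$ with $e>0$ is generated, as a right $R$-module, by non-degenerate maps. As is implicit in \cite{Sch11}, we exclude the case $\sT=\sT_0$.
\end{definition}

\begin{definition}
The \emph{big test ideal} $\tau_b(R;\sT,\ba^t)$ is the smallest dense ideal $J$ such that $\phi(\ba_eJ)\subseteq J$ for all $e$ and all $\phi\in\sT_e$, provided there is a smallest one. We drop $\sT$ from the notation when $\sT=\sC(R)$, and drop $\ba^t$ when $\ba=R$. For a single non-degenerate map $\phi$, we write $\tau(\phi)$ for the smallest dense $\phi$-compatible ideal, with the same proviso.
\end{definition}

\begin{definition}
A triple with $\ba$ dense and $\sT$ containing a non-degenerate map is \emph{pseudo-$\bQ$-Gorenstein} if, for some $e_0>0$, the right $R$-module $\sT_{e_0}$ is free of rank one and composition $\sT_{ne_0}\otimes_R\sT_r\to\sT_{ne_0+r}$ is bijective for all $n,r\geq0$.
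\end{definition}

\begin{remark}\label{RemPrincipal}
Let $\phi$ be non-degenerate and $\ba$ dense. The subalgebra generated by $R$ and $\phi$ is $R\langle\phi\rangle=\bigoplus_{n\geq0}\phi^nR$. Each $\phi^nR$ is free on $\phi^n$, because $\phi^nr=0$ forces $r\,\phi^n(R)\subseteq\phi^n(rR)=0$ and hence $r=0$. Composition sends the generator $\phi^n\otimes\phi^m$ to the generator $\phi^{n+m}$. So $(R,R\langle\phi\rangle,\ba^t)$ is pseudo-$\bQ$-Gorenstein with $e_0=\deg\phi$. It is also non-degenerately generated.
\end{remark}

\begin{remark}\label{RemDivisors}
The following standard dictionary is needed only for the corollaries. Let $X=\Spec R$ with $R$ a normal domain, so that every non-zero map of positive degree is non-degenerate. For a $\bQ$-divisor $\Delta\geq0$, the maps of degree $e$ that extend to $F^e_*R(\lceil(p^e-1)\Delta\rceil)\to R$ form the degree $e$ part of a subalgebra $\sC^\Delta$, which is non-zero in every degree. One sets $\tau_b(R;\Delta,\ba^t)=\tau_b(R;\sC^\Delta,\ba^t)$. By \cite[Section 3]{Sch09}, each non-zero map $\phi$ of degree $e>0$ determines a $\bQ$-divisor $\Delta_\phi\geq0$ with
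\[
(p^e-1)(K_X+\Delta_\phi)\sim0
\qquad\text{and}\qquad
\sC^{\Delta_\phi}_{ne}=\phi^nR\quad\text{for all } n\geq1.
\]
Here $K_X$ is chosen compatibly with Frobenius duality, which is always possible \cite{BBST}.
\end{remark}

\section{Proof of the main theorem}

The following statement contains \cite[Theorem 5.1]{Sch11}.

\begin{theorem}\label{ThmMain}
Let $(R,\sT,\ba^t)$ be a non-degenerately generated triple. There are finitely many non-degenerate maps $\phi_i\in\sT_{e_i}$ and elements $a_i\in\ba_{e_i}\cap R^\circ$ such that
\[
\tau_b(R;\sT,\ba^t)\;=\;\sum_i\tau(\phi_ia_i)\;=\;\sum_i\tau_b(R;R\langle\phi_i\rangle,\ba^t).
\]
All of these test ideals exist, and each triple $(R,R\langle\phi_i\rangle,\ba^t)$ is pseudo-$\bQ$-Gorenstein.
\end{theorem}

We first deduce the two statements about boundaries, \cite[Corollaries 5.2 and 5.4]{Sch11}.

\begin{corollary}\label{CorBoundaries}
Let $X=\Spec R$ with $R$ an $F$-finite normal domain, let $\ba\neq 0$ be an ideal, and let $t>0$. Then $\tau_b(R;\ba^t)$ is the sum of the ideals $\tau_b(R;\Delta,\ba^t)$, taken over all $\Delta\geq 0$ for which $K_X+\Delta$ is $\bQ$-Cartier of index prime to $p$.
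\end{corollary}

\begin{proof}
Each term lies in $\tau_b(R;\ba^t)$, since $\sC^\Delta\subseteq\sC(R)$. Conversely, apply Theorem \ref{ThmMain} to $\sC(R)$ and use $R\langle\phi_i\rangle\subseteq\sC^{\Delta_{\phi_i}}$.
\end{proof}

\begin{corollary}\label{CorNoIdeal}
In the same setting, $\tau_b(R;\ba^t)=\sum_i\tau_b(R;\Delta_i)$ for finitely many such divisors $\Delta_i$.
\end{corollary}

\begin{proof}
We use the well-known identity
\begin{equation}\label{EqPowers}
\tau(\psi^k)=\tau(\psi)\qquad(k\geq1).
\end{equation}
To prove it, put $T=\tau(\psi^k)$, so that $T\subseteq\tau(\psi)$. The ideal $\psi(T)$ is dense and $\psi^k$-compatible. Therefore $T\subseteq\psi(T)\subseteq\dots\subseteq\psi^k(T)\subseteq T$, and $T$ is $\psi$-compatible.

By Theorem \ref{ThmMain}, it suffices to show that $\tau_b(R;\Delta_\theta)=\tau(\theta)$ for $\theta\neq0$ of degree $e>0$. The inclusion $\supseteq$ holds because $\theta\in\sC^{\Delta_\theta}$. If $\psi\in\sC^{\Delta_\theta}$ is non-zero of degree $f>0$, then $\psi^e\in\theta^fR$, so $\tau(\psi)=\tau(\psi^e)\subseteq\tau(\theta)$. Theorem \ref{ThmMain}, applied to $\sC^{\Delta_\theta}$, now gives $\subseteq$.
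\end{proof}

The proof of Theorem \ref{ThmMain} has two steps. We find one element that lies in the test ideal of every product of two given maps, and then we use it to show that the sum of the $\tau(\phi)$ is compatible. By a \emph{word} in $\phi$ and $\psi$ we mean a non-empty product of copies of these maps.

\begin{proposition}\label{PropElement}
Let $\phi$ and $\psi$ be non-degenerate maps. There is $c\in R^\circ$ that belongs to every dense ideal compatible with some word in $\phi$ and $\psi$. Consequently, for every word $\theta$, the ideal $\tau(\theta)$ exists and equals $\sum_{n\geq0}\theta^n(cR)$.
\end{proposition}

This rests on the following piece of linear algebra.

\begin{lemma}\label{LemSquare}
For each non-degenerate map $\phi$ there is $b\in R^\circ$ such that $bI\subseteq\phi(I)^2$ for all ideals $I$.
\end{lemma}

\begin{proof}
Let $q=p^e$, where $e=\deg\phi$. The total ring of fractions $K$ of $R$ is a finite product of fields. On each factor $L$, the map $\phi$ localizes to a non-zero linear functional on the finite-dimensional $L$-vector space $F^e_*L$. Since $L$ is a field, $(x,y)\mapsto\phi(xy)$ is a perfect pairing on this space. Choosing dual bases on each factor, we obtain finitely many $u_i,v_i\in K$ with
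\[
x=\sum_i u_i\,\phi(v_ix)^q\qquad\text{for all } x\in K.
\]
Take $s\in R^\circ$ with all $su_i$ and $sv_i$ in $R$, and put $b=s^{q+1}$. For $x\in I$ we get
\[
bx=\sum_i(su_i)\,\phi(s^qv_ix)^q\in\phi(I)^q\subseteq\phi(I)^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropElement}]
Let $b$ be the product of the elements that Lemma \ref{LemSquare} gives for $\phi$ and for $\psi$. For either letter $\alpha\in\{\phi,\psi\}$ and any ideal $I$, we then have
\begin{equation}\label{EqLetter}
bI\subseteq\alpha(I)^2\subseteq\alpha(I).
\end{equation}
We claim that $c=b^3$ works. Let $\theta$ be a word with $\ell$ letters, and let $J$ be a dense $\theta$-compatible ideal. Applying \eqref{EqLetter} once for each letter gives
\[
b^\ell J\subseteq\theta(J)^2\subseteq J^2.
\]
As $J$ is a finitely generated faithful module, the determinant trick shows that $b^m\in J$ for some $m$.

Taking $I=R$ in \eqref{EqLetter} gives $b\in\alpha(R)$, so $b^2\in b\,\alpha(R)\subseteq\alpha(b^2R)$. Thus $b^2R\subseteq\alpha(b^2R)$ for both letters, and therefore $b^2\in\theta^n(R)$ for all $n$. Choose $n$ so large that $q=p^{n\deg\theta}\geq m$. Then
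\[
b^3\in b\,\theta^n(R)=\theta^n(b^qR)\subseteq\theta^n(J)\subseteq J,
\]
as claimed. Finally, $\sum_{n\geq0}\theta^n(cR)$ is dense and $\theta$-compatible, and it lies in every such $J$ because $c$ does.
\end{proof}

We turn to the second step.

\begin{proposition}\label{PropSum}
Let $S$ be a non-empty set of non-degenerate maps that is closed under composition. Then $\sum_{\phi\in S}\tau(\phi)$ is the smallest dense ideal compatible with every member of $S$.
\end{proposition}

\begin{proof}
The sum is dense, and it lies in every dense ideal compatible with all of $S$. Given $\phi,\psi\in S$, take $c$ as in Proposition \ref{PropElement}. Each $\tau(\psi\phi^n)$ contains $c$, hence contains $\psi\phi^n(cR)$. Therefore
\[
\psi(\tau(\phi))=\sum_{n\geq0}\psi\phi^n(cR)\subseteq\sum_{n\geq0}\tau(\psi\phi^n).
\]
Since every $\psi\phi^n$ belongs to $S$, the sum $\sum_{\phi\in S}\tau(\phi)$ is $\psi$-compatible.
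\end{proof}

It remains only to choose $S$.

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Let $S$ be the set of maps $\phi a$, where $e>0$, the map $\phi\in\sT_e$ is non-degenerate, and $a\in\ba_e\cap R^\circ$. This is a non-empty set of non-degenerate maps. It is closed under composition: if $\psi a'\in S$ has degree $f$, then $(\phi a)(\psi a')=\phi\psi\,a^{p^f}a'$, and $a^{p^f}a'\in\ba_{e+f}$ because $p^f(p^e-1)+(p^f-1)=p^{e+f}-1$.

The dense ideal $\ba_e$ is covered by the minimal primes together with the ideal generated by $\ba_e\cap R^\circ$. By prime avoidance it equals the latter ideal. Since $\sT_e$ is generated by non-degenerate maps, an ideal $J$ satisfies $\phi(\ba_eJ)\subseteq J$ for all $e$ and all $\phi\in\sT_e$ exactly when it is compatible with every member of $S$. By Proposition \ref{PropSum}, the ideal $\tau_b(R;\sT,\ba^t)$ exists and equals $\sum_{\phi a\in S}\tau(\phi a)$. As $R$ is Noetherian, finitely many terms $\tau(\phi_ia_i)$ suffice.

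By Remark \ref{RemPrincipal}, each $(R,R\langle\phi_i\rangle,\ba^t)$ is pseudo-$\bQ$-Gorenstein and non-degenerately generated, so its test ideal exists by what we have just shown. Minimality gives
\[
\tau(\phi_ia_i)\subseteq\tau_b(R;R\langle\phi_i\rangle,\ba^t)\subseteq\tau_b(R;\sT,\ba^t),
\]
and summing over $i$ finishes the proof.
\end{proof}

\section{Further remarks}

\begin{remark}[One term of the sum is enough]
Let $\phi$ be non-degenerate, let $d\in R^\circ$, and take $b$ as in Lemma \ref{LemSquare}. Then $b^2d\in bd\,\phi(R)\subseteq\phi(b^2dR)$. So the ideals $\phi^n(b^2dR)$ increase, and their stable value is dense and $\phi$-compatible. Hence
\begin{equation}\label{EqLarge}
\tau(\phi)\subseteq\phi^n(dR)\qquad\text{for } n\gg0.
\end{equation}
Taking for $d$ the element $c$ of Proposition \ref{PropElement} sharpens the inclusion in the proof of Proposition \ref{PropSum}. For any non-degenerate $\psi$,
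\begin{equation}\label{EqSharp}
\psi(\tau(\phi))\subseteq\tau(\psi\phi^n)\qquad\text{for } n\gg0.
\end{equation}
\end{remark}

This leads quickly to the following case of \cite[Theorem 1.1]{Aji}. For normal $R$ and $\sT=\sC(R)$ it says that a single boundary computes $\tau_b(R)$; compare \cite[Question 6.3]{Sch11}. The idea of packing several maps into one by means of coordinate functionals is in Ajit's paper. Here \eqref{EqSharp} replaces his use of normality and of $F$-pure boundaries.

\begin{proposition}[Ajit]
If $R$ is a domain and $\sT\neq\sT_0$, then $\tau_b(R;\sT)=\tau(\theta)$ for some non-zero homogeneous $\theta\in\sT$ of positive degree.
\end{proposition}

\begin{proof}
We may assume that $R$ is not a field. Its fraction field $K$ then carries a non-trivial discrete valuation, so $K$ is not perfect. By Theorem \ref{ThmMain} and induction, it suffices to take two non-degenerate maps $\phi,\psi\in\sT$ and find $\theta\in\sT$ with $\tau(\theta)\supseteq\tau(\phi)+\tau(\psi)$. By \eqref{EqPowers} we may assume that $\phi$ and $\psi$ have the same degree $e$. Put $q=p^e$.

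The dual bases in the proof of Lemma \ref{LemSquare} have at least two members. Multiplying them by $s^q$ for a suitable non-zero $s\in\tau(\phi)$, we obtain $u_1,u_2\in\tau(\phi)$ and $v_1,v_2\in R$ with $\phi(v_iu_j)=\delta_{ij}s^2$. Set
\[
\eta=\phi^{n+1}v_1+\psi^n\phi v_2\in\sT_{(n+1)e}.
\]
For $x\in R$ we have $\eta(x^qu_1)=\phi^n(s^2x)$ and $\eta(x^qu_2)=\psi^n(s^2x)$. By \eqref{EqLarge}, we may fix $n$ so large that $\eta(\tau(\phi))\supseteq\tau(\phi)+\tau(\psi)$. In particular $\eta\neq0$. By \eqref{EqSharp}, the map $\theta=\eta\phi^m$ works for $m\gg0$.
\end{proof}

\begin{thebibliography}{BBST26}

\bibitem[Aji26]{Aji}
{\sc R.~Ajit}: \emph{Test ideals can be computed by boundaries}, with an appendix joint with D.~Apsley, arXiv:2610.38163.

\bibitem[BBST26]{BBST}
{\sc B.~Bhatt, M.~Blickle, K.~Schwede, and K.~Tucker}: \emph{$F$-finite schemes have a dualizing complex}, arXiv:2604.20005.

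\bibitem[Bli04]{Bli}
{\sc M.~Blickle}: \emph{Multiplier ideals and modules on toric varieties}, Math. Z. \textbf{248} (2004), 113--121.

\bibitem[BMS08]{BMS}
{\sc M.~Blickle, M.~Musta\c{t}\u{a}, and K.~E. Smith}: \emph{Discreteness and rationality of $F$-thresholds}, Michigan Math. J. \textbf{57} (2008), 43--61.

\bibitem[DH09]{DH}
{\sc T.~de Fernex and C.~Hacon}: \emph{Singularities on normal varieties}, Compos. Math. \textbf{145} (2009), 393--414.

\bibitem[HH90]{HH}
{\sc M.~Hochster and C.~Huneke}: \emph{Tight closure, invariant theory, and the Brian\c{c}on--Skoda theorem}, J. Amer. Math. Soc. \textbf{3} (1990), 31--116.

\bibitem[Sch09]{Sch09}
{\sc K.~Schwede}: \emph{$F$-adjunction}, Algebra Number Theory \textbf{3} (2009), 907--950.

\bibitem[Sch11]{Sch11}
{\sc K.~Schwede}: \emph{Test ideals in non-$\bQ$-Gorenstein rings}, Trans. Amer. Math. Soc. \textbf{363} (2011), 5925--5941; arXiv:0906.4313.

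\bibitem[SS10]{SS10}
{\sc K.~Schwede and K.~E. Smith}: \emph{Globally $F$-regular and log Fano varieties}, Adv. Math. \textbf{224} (2010), 863--894.

\bibitem[SS26]{SS26}
{\sc K.~Schwede and K.~E. Smith}: \emph{Singularities defined by the Frobenius map}, book manuscript, 2026, as cited in \cite{Aji}.

\end{thebibliography}

\end{document}
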